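\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Strong Coupling Ferromagnetism of the Kondo Chain:\\
A Proof Uniform in the System Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The one dimensional Kondo lattice model is treated rigorously at finite
coupling and finite band filling. For every filling $0<\rho<1$ we prove that,
above a value of $J/t$ which does not depend on the length $L$ of the open
chain, all ground states have total spin $(1-\rho)L/2$. States of larger spin
are separated by a gap $J+O(t)$, which produces a magnetization plateau.
\end{abstract}

The Kondo lattice model (KLM) is the basic model of heavy fermion compounds,
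and its one dimensional version has served as a testing ground for theories of
their magnetism \cite{review}. In Quantum Monte Carlo simulations of up to 24
sites, Troyer and W\"urtz \cite{TW} found ferromagnetic order at strong
coupling for the fillings $1/3$ and $2/3$, where the RKKY interaction gives no
reason to expect it. This ferromagnetic metal has since become an accepted part
of the phase diagram. To our knowledge its existence has not been proved at any
finite coupling and nonzero filling in the thermodynamic limit. In this letter
we give such a proof for all fillings between the empty and the half filled band.

We consider $N$ conduction electrons and $L$ localized spins $1/2$ on the open
chain $\Lambda=\{1,\dots,L\}$, with
\begin{equation}
H_{\rm KLM}=-t\sum_{x=1}^{L-1}\sum_\sigma
(c^\dagger_{x,\sigma}c_{x+1,\sigma}+{\rm h.c.})
+J\sum_{x=1}^L{\bf S}_x\cdot{\bf S}_{x,f},\qquad t,J>0 .
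\end{equation}
Here ${\bf S}_x$ is the conduction spin and ${\bf S}_{x,f}$ the localized spin.
We write $\rho=N/L$ and $M=L-N$, and denote the total spin by $S$.

Exact results away from half filling concern limiting cases. For one electron
the ground state has $S=M/2$ at every $J>0$ \cite{STU}. The same holds at all
fillings $0<\rho<1$ if double occupancy is forbidden \cite{YH}. The closest
result is that of Sigrist, Tsunetsugu, Ueda and Rice \cite{STUR}. They derived
the effective spin Hamiltonian of order $t^2/J$ and showed by the
Perron--Frobenius theorem that it is ferromagnetic. This settles the limit
$J/t\to\infty$ at fixed $L$, and the method has been extended to effective
Hamiltonians for higher spin and SU($n$) \cite{Totsuka}. It does not control
$L\to\infty$ at fixed $J/t$, because the neglected terms are extensive while
the spin wave gap closes. Nor is a sign rule known for the full model. In this
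regime the evidence comes from numerical work \cite{TSU,McC,PK} and approximate
theories \cite{review}. Does the spin $M/2$ survive, exactly, at a fixed finite
coupling in arbitrarily long chains? We show that it does.

\begin{theorem}
For every $0<\delta<1/2$ there are constants $J_\delta$ and $C_\delta$ such that
the following holds for $J\ge J_\delta t$, all $L$, and all $N$ with
$\delta\le N/L\le1-\delta$.
\begin{itemize}
\item[(i)] Every ground state has total spin $S=M/2$.
\item[(ii)] The lowest energy $E_j$ with spin $M/2+j$, $j\ge1$, satisfies
$E_j-E_0\ge j(J-C_\delta t)$ and $E_1-E_0\le J+C_\delta t$, where $E_0$ is the
ground state energy.
\end{itemize}
\end{theorem}

The proof is variational. We construct an operation which resets all unscreened
spins to the up direction, together with the virtual excitations bound to them.
The resulting change of energy has a main term of order $t^2/J$ and an error of
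order $t^3/J^2$. Both are proportional to one quantity $\nu_*^2$, which measures
the misalignment of the spins and vanishes in the ferromagnet. The main term
lowers the energy, so $\nu_*=0$ in a ground state. Several ingredients are
borrowed. The order $t^2/J$ is that of Ref.~\cite{STUR}, and we separate
positions from spins as in Ref.~\cite{OS}. The valence bond estimates are in the
spirit of Ref.~\cite{KT}, and the reset uses the cluster growth rule of the
union-find decoder \cite{DN}.

We set $t=1$ and $\e=1/J$. Constants $c,C>0$ depend only on $\delta$ unless a
subscript indicates otherwise. Throughout, $\e$ is small. In Lemmas 1(b), 2, 4
and 5 we also take $L$ large. Both thresholds depend in the end only on
$\delta$, and short chains are treated separately.

\medskip
A site is a \emph{hole} (no conduction electron), a singlet, a triplet, or
doubly occupied. We call the last two types \emph{excited}, and let $P_K$
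project on the states with no excited site in $K$. For an interval $K$, let
$S_K$ be its total spin and $M_K=\sum_{x\in K}(1-n_x)$. We have
$H_{\rm KLM}+\frac34JN=JG+\sum_bH_b$, where $G=\sum_xG_x$ and
$G_x=0,0,1,\frac32$ on the four types. After a Jordan--Wigner transformation the
hopping $H_b$ on a link $b$ is a two-site operator. An operator is
\emph{invariant} if it conserves spin and electron number.

An unexcited state is described by the positions of the holes and the ordered
sequence of their spins. An operator is \emph{spin blind} if it acts as the
identity on this sequence. Let $I_x=[x-3,x+3]\cap\Lambda$ and $P_x=P_{I_x}$. We
need three operators:
\begin{itemize}
\item $\tau_x$ is $-\frac12P_x$ times the spin blind exchange of a hole and a
singlet on the sites $x,x+1$;
\item $X_x$ is the spin blind move of a singlet from $x+1$ to $x-1$ across holes
at $x-1$ and $x$;
\item $a_{uv}$ projects on holes at $u$ and $v$ with antisymmetric spins.
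\end{itemize}

Put $\Omega_b=G_b^{-1}(1-P_b)H_bP_b-{\rm h.c.}$, where $G_b$ is the sum of $G_x$
over the link. Conjugate the Hamiltonian by the invariant unitary
$\exp(\e\sum_{b\,\rm odd}\Omega_b)\exp(\e\sum_{b\,\rm even}\Omega_b)$. This is a
local Schrieffer--Wolff transformation \cite{SW}, since $[\Omega_b,G]$ cancels
the part of $H_b$ that does not commute with $P_b$. Taylor expansion gives
$H=JG+\sum_xh_x$ with invariant Hermitian $h_x$ supported in $I_x$, and
\begin{gather}
\|h_x\|\le C,\qquad\|(h_x-\tau_x)P_x\|\le C\e,\label{h1}\\
P_xh_xP_x=\tau_x+\e P_x\bigl(h_x'+X_xa_{x-1,x}+a_{x-1,x}X_x^\dagger\bigr)P_x
+O(\e^2),\label{h2}
\end{gather}
where $h'_x$ is spin blind. To see (\ref{h2}), group the terms of order $\e$ by
pairs of equal or adjacent links. Their unexcited block is the usual second
order term. It can depend on spin only when an electron passes two holes. The
two hops produce a final singlet with amplitude $\frac12(1-2a_{x-1,x})$, of which
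$\frac14$ comes from an intermediate singlet. The intermediate triplet therefore
contributes $-\e X_x(\frac14-a_{x-1,x})$.

Spin and charge combine to the group U(2). With $V=\mathbb C^2$, a hole carries
$V$, a singlet $\mathbb C$, a doubly occupied site $V^*$, and a triplet the
traceless part of $V\otimes V^*$. We add the trace part as an auxiliary excited
state with $G_x=1$, and set $h_y=0$ whenever $I_y$ contains such a state. This
state is conserved, and Lemma 1(a) excludes it from ground states. Let $E(n)$ be
the ground state energy of the extended $H$ with $n$ electrons, $E=E(N)$, and
\[
q(\psi)=\la\psi,(H-E)\psi\ra\ge0 .
\]
For $Y\subset\Lambda$, let $H_Y$ collect the terms supported in $Y$, with ground
state energies $E_Y(n)$.

On unexcited states the singlets are spinless fermions with hopping $-\frac12$.
Let $\mu=-\cos\pi\rho$, and let $k$ be the matrix with $k_{x,x\pm1}=-\frac12$
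and $k_{xx}=-\mu$. We write $d\Gamma(k_K)$ for the spin blind second
quantization of its restriction to $K$, and $e_K$ for the lowest eigenvalue of
$d\Gamma(k_K)$.

\begin{lemma}
(a) If all sites of $Y$ are excited in $\psi$, then
$q(\psi)\ge(J-C)|Y|\,\|\psi\|^2$.

(b) Fix $n_0$. For large $L$, small $\e$ and every interval with $|K|\le n_0$,
\[
H-E+C\ge P_K\bigl(d\Gamma(k_K)-e_K\bigr)P_K ,
\]
with $C$ independent of $n_0$. In particular, if $s_K$ projects on the states in
which $K$ contains only singlets, or only holes, then
\begin{equation}\label{stretch}
\|s_K\psi\|^2\le C|K|^{-1}\bigl(q(\psi)+\|\psi\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
(a) In a ground state $\psi'$ with $n<N$ electrons, some site is a hole of a
given spin with probability at least $\delta/2$. Let $B$ turn this hole into a
singlet. Then $\la B\psi',[H,B]\psi'\ra\le C\|B\psi'\|$, so
$E(n+1)\le E(n)+C$. Filling $Y$ with holes now gives
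$E_{\Lambda\setminus Y}(N-n)\ge E-C|Y|$ for $n\le2|Y|$. Combine this with
$H\ge J\sum_{x\in Y}G_x+H_{\Lambda\setminus Y}-C|Y|$.

(b) Let $e(r)=-\pi^{-1}\sin\pi r$, so that $e'(\rho)=\mu$. For fixed $|K|$ and
small $\e$, (\ref{h1}) gives
\begin{equation}\label{free}
H_K\ge P_K\,d\Gamma(k_K+\mu)P_K+\tfrac J2(1-P_K)-C,\qquad
E_K(n)=|K|e(n/|K|)+O(1)
\end{equation}
for $n\le|K|$. We claim that
\begin{equation}\label{chem}
E(N')\ge E+\mu(N'-N)-C\qquad\text{for }|N'-N|\le2n_0 .
\end{equation}

Divide $\Lambda$ into intervals $K_j$ with lengths between $\ell$ and $2\ell$.
Distributing the electrons evenly gives $E(N')\le Le(\rho)+\mu(N'-N)+CL/\ell$.
Put $\Phi(r)=e(r)-e(\rho)-\mu(r-\rho)$ for $r\le1$ and $\Phi(r)=1$ for $r>1$.
Comparison with (\ref{free}) shows that, in a ground state with $N'$ electrons,
some $K'=K_j$ has $\la\Phi(n/|K'|)\ra\le C/\ell$. Here $n$ is the electron number
in $K'$. Take $\ell\ge n_0^2$ large. By strict convexity of $e$, the event
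$|n/|K'|-\rho|\le\min(\delta/2,1/n_0)$ has probability at least $\frac12$. The
quantity $E_{K'}(n)+E_{\Lambda\setminus K'}(N'-n)-E(N')+C$ is nonnegative and has
mean at most $2C$. It is thus at most $4C$ for some $n$ in this event. Changing
the electron number in $K'$ by $N-N'$ then costs at most $\mu(N-N')+C$, by
(\ref{free}). This proves (\ref{chem}).

Let $n_*$ be the particle number of a ground state of $d\Gamma(k_K)$. Using a
product trial state in (\ref{chem}) with $N'=N-n+n_*$ gives
$E_{\Lambda\setminus K}(N-n)\ge E-\mu n-e_K-C$. Together with
$H\ge H_K+H_{\Lambda\setminus K}-C$ and (\ref{free}), this is the operator
inequality. On the range of $s_K$ its right side is at least
$|K|\min(\Phi(0),\Phi(1))-C$, which gives (\ref{stretch}).
\end{proof}

The spin dependent term in (\ref{h2}) is not a positive operator. We show next
that it is positive in every state of low energy. Give a hole at $u$ the number
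$M_{[1,u]}$. In an unexcited interval the holes are then numbered consecutively.
Let $X^{(i)}$ be the part of $\sum_xX_x$ that moves a singlet across the holes
$i$ and $i+1$.

\begin{lemma}
For every $n_0$ there is an $n_1$ such that the following holds for large $L$
and small $\e$. Let $K_0$ be an interval with $|K_0|\le n_0$, and $K$ its
$n_1$-neighborhood in $\Lambda$. If $\phi=P_K\phi$ and the holes $i,i+1$ lie in
$K_0$, then
\[
2\re\la\phi,X^{(i)}\phi\ra\ge c\|\phi\|^2-Cq(\phi),
\]
with $c,C$ independent of $n_0$.
\end{lemma}

\begin{proof}
It suffices to find $c,q_0>0$ such that the left side is at least $c$ whenever
$\|\phi\|=1$ and $q(\phi)\le q_0$.

\emph{First we bound a smoothly localized energy.} Let $\vartheta_x=\pi/2$ within
distance $r$ of $K_0$, and let it decrease linearly to zero at distance $2r$.
Put $f=\sin\vartheta$, $\bar f=\cos\vartheta$ and $Y=\operatorname{supp}f$. Then
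\begin{equation}\label{IMS}
\|k-fkf-\bar fk\bar f\|_1\le C/r .
\end{equation}
Let $H_f=d\Gamma(fkf)$. Its lowest eigenvalue is $E_f=\Tr fkf\gamma_*$, where
$\gamma_*$ is the negative spectral projector of $fkf$ on $\ell^2(Y)$. We claim
that
\begin{equation}\label{soft}
\la\phi,(H_f-E_f)\phi\ra\le2q_0 .
\end{equation}

Take a long interval $Z$ adjacent to $Y$, and $n_1$ so large that $K$ contains
the 7-neighborhood of $Y\cup Z$. Let $\gamma$ be the one-body density matrix of
the singlets in $\phi$. For small $\zeta$ and large $|Z|$, the matrix $k_Z$ has
at least $c\zeta|Z|$ eigenvalues in each of the intervals $\pm[\zeta,2\zeta]$.
Lemma 1(b) on $Z$ shows that each interval contains $|Y|$ modes whose
occupations differ from those of the Fermi sea by at most $C/(\zeta^2|Z|)$. Map
the range of $\gamma_*$ isometrically to almost filled modes and its kernel to
almost empty ones. This defines $\iota:\ell^2(Y)\to\ell^2(Z)$ with
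\[
\iota^\dagger\gamma\iota\to\gamma_*\quad(|Z|\to\infty),\qquad
\|k\iota\|\le2\zeta+C(|Y|/|Z|)^{1/2}.
\]
The matrices
$U_\pm=\bar f+\iota(\bar f-1)\iota^\dagger\pm(\iota f-f\iota^\dagger)$ are
unitary. The average of $U_\pm^\dagger kU_\pm$ is
$\bar fk\bar f+\iota fkf\iota^\dagger$, up to an error of trace norm
$C|Y|\,\|k\iota\|$. Their spin blind second quantizations act only on $Y\cup Z$.
Apply them to $\phi$ and use $q\ge0$, (\ref{h1}) and (\ref{IMS}). We get
\[
\Tr fkf\gamma\le\Tr fkf\,\iota^\dagger\gamma\iota
+q_0+C/r+C|Y|\,\|k\iota\|+C\e|K| .
\]
Choosing $r$, $\zeta$, $|Z|$ and $\e$ in this order gives (\ref{soft}).

\emph{Next we compare amplitudes.} Let a configuration $\eta$ record the
positions and numbers of the holes in $K$. The components $\phi_\eta$ are vectors
in the remaining degrees of freedom. Put
$d(\eta,\eta')=|\phi_\eta||\phi_{\eta'}|-\re\la\phi_\eta,\phi_{\eta'}\ra\ge0$.
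Using $|\phi_\eta|$ as a trial function for $H_f$ gives
\begin{equation}\label{dia}
\sum_{\{\eta,\eta'\}}f_xf_{x+1}\,d(\eta,\eta')\le\la\phi,(H_f-E_f)\phi\ra ,
\end{equation}
where $\eta,\eta'$ differ by a hop on $x,x+1$. This holds for any vector valued
function in place of $\phi$.

A \emph{move} $B$ exchanges the hole of a given number with a singlet on a given
side of it, inside the region $f=1$. It is a partial isometry. Only the hopping
of three holes fails to commute with $B$ or $B^\dagger B$, and the potential
changes by at most one. Hence $\la B\phi,(H_f-E_f)B\phi\ra\le C$. Apply
(\ref{dia}) to $\phi\oplus2\kappa B\phi$. The product of the norms at $\eta$ and
$B\eta$ is at least $2\kappa|\phi_\eta|^2$. Keeping only the pairs with
$|\phi_{B\eta}|<\kappa|\phi_\eta|$, we find
\begin{equation}\label{harnack}
\sum_{\eta:\ |\phi_{B\eta}|<\kappa|\phi_\eta|}|\phi_\eta|^2
\le C(\kappa+q_0/\kappa).
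\end{equation}
So a move maps a set of weight $p$, on which it is defined, to a set of weight
at least $cp^3$, provided $q_0\le cp^2$.

Let $\phi^u$ be the part of $\phi$ with hole $i$ at $u$. Up to $O(\e n_0)$ only
the hopping of this hole connects different $u$, so $\sum_uq(\phi^u)\le C$. Apply
(\ref{stretch}) to $\phi^u$ and those of the two intervals of length $\ell$ next
to $u$ that lie in $\Lambda$. For some $\ell$ depending only on $\delta$, with
weight at least $\frac12$ both the hole $i+1$ and some singlet lie within
distance $\ell$ of hole $i$. We take $r>2\ell+2$. From such a configuration, at
most $\ell$ moves of holes with numbers within $\ell$ of $i$ lead to the set
$\mathcal B$, in which exactly one singlet separates the holes $i$ and $i+1$.
The number of such sequences of moves depends only on $\ell$. Hence $\mathcal B$
has weight at least $c_1>0$ for small $q_0$.

\emph{Finally we control the phases.} For $\eta\in\mathcal B$ let $\eta^\pm$ be
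obtained by moving the separating singlet to the right or left. Then
\[
\re\la\phi,X^{(i)}\phi\ra=\sum_{\eta\in\mathcal B}
\bigl(|\phi_{\eta^+}||\phi_{\eta^-}|-d(\eta^+,\eta^-)\bigr).
\]
By (\ref{harnack}) the sum of the first terms is at least some $c_2>0$. If
$|\phi_\eta|\ge\kappa\max_\pm|\phi_{\eta^\pm}|$, the triangle inequality for the
normalized vectors gives
$d(\eta^+,\eta^-)\le2\kappa^{-1}(d(\eta,\eta^+)+d(\eta,\eta^-))$. These $\eta$
contribute at most $Cq_0/\kappa$ by (\ref{soft}) and (\ref{dia}). The others
contribute at most $C(\kappa+q_0/\kappa)^{1/2}$ by (\ref{harnack}) and the
Schwarz inequality. Choose $\kappa$ and then $q_0$ so that the total is below
$c_2/2$.
\end{proof}

We now define the misalignment. The projectors $a_{uv}$ are not suitable, since
virtual triplets give them a nonzero expectation even in the ferromagnet. We use
valence bond diagrams instead.

Call each tensor factor $V$ or $V^*$ of a site a \emph{leg}. A \emph{diagram}
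consists of a type for every site and an injective map from the $V^*$-legs to
the $V$-legs. Thus every excited site $x$ starts one \emph{bond} $(x,y)$, where
$y=x$ is allowed. The remaining $M$ legs are \emph{free}. Let $\mathcal L$ be the
direct sum over diagrams of the spaces $V^{\otimes M}$ of the free legs. Let $D$
map $\mathcal L$ to the Hilbert space by inserting $\sum_ae_a^*\otimes e_a$ on
every bond.

By the first fundamental theorem of invariant theory \cite{Weyl}, every U(2)
intertwiner between tensor products of $V$ and $V^*$ is a linear combination of
\emph{pairings}, which join the incoming and outgoing legs two by two. Hence the
range of $D$ is the subspace $S\le M/2$. Also $h_x=\sum_gc_g\,g$, with a bounded
number of pairings $g$, each between two fixed patterns of types on $I_x$, and
$|c_g|\le C$. By (\ref{h1}) we can arrange that $c_g=O(\e)$ if $g$ has no excited
incoming site, except for the pairings that make up $\tau_x$.

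A pairing acts on diagrams by concatenation of lines, with a factor 2 for each
closed loop. Call this action $\tilde g$. We obtain a rotation invariant, not
necessarily Hermitian, operator $\tilde H$ on $\mathcal L$ with $D\tilde H=HD$.
If $H$ has a ground state of spin $S\le M/2$, then $\tilde H$ has an eigenvector
with eigenvalue $E$ and the same spin. We therefore fix any $\Xi\ne0$ with
$\tilde H\Xi=E\Xi$, and aim to show that its spin is $M/2$.

For a set $T$ of bonds let $\chi_T$ select the diagrams containing $T$. Let
$A_{uv}$ select the diagrams with free legs at $u$ and $v$, and antisymmetrize
these two spins. Put
\[
\psi_{uv}=DA_{uv}\Xi,\qquad m(u,v)=\|\psi_{uv}\|,\qquad
\bar m(u,v)=\max_{u',v'}2^{-|u-u'|-|v-v'|}m(u',v'),
\]
for $u,v\in\mathbb Z$, with $m=0$ where it is undefined. Give bonds the weights
\[
w(T)=\prod_{(x,y)\in T}\frac{\lambda^{1+|x-y|}}{(1+|x-y|)^2},
\]
where $\lambda\le\frac14$ is an absolute constant fixed in Lemma 6. Write
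$(uv)^x$ for the image of $\{u,v\}$ under the exchange of $x$ and $x+1$.

\begin{lemma}
(a) For $T\ne\emptyset$,
\begin{gather}
\|D\chi_TA_{uv}\Xi\|\le C\e^2w(T)\,\bar m(u,v),\label{tail}\\
(H-E)\psi_{uv}=\sum_x\tau_x(\psi_{uv}-\psi_{(uv)^x})+O(\e\,\bar m(u,v)).
\label{motion}
\end{gather}
(b) States of spin $M/2+j$, $j\ge1$, have energy at least $E+j(J-C)$.
\end{lemma}

\begin{proof}
(a) For $\theta=(T,u,v)$ write $\chi_\theta=\chi_TA_{uv}$,
$\psi_\theta=D\chi_\theta\Xi$ and $w_\theta=w(T)\bar m(u,v)$. If $m=0$
identically, replace $\bar m$ by an arbitrarily small positive constant. The
\emph{lines} of $\theta$ are its bonds and its two free legs.

Follow these lines backwards through a pairing $g$ on $I_x$. A bond becomes a
chain of old bonds. A free leg becomes a chain of old bonds that ends in an old
free leg with the same spin. Different chains are mutually exclusive, so
$\chi_\theta\tilde g=\sum_{\theta'}\tilde g\chi_{\theta'}$. Consequently
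\begin{equation}\label{hier}
(H-E)\psi_\theta=\sum_x\sum_gc_g\,g\Bigl(\psi_\theta-\sum_{\theta'}\psi_{\theta'}\Bigr).
\end{equation}
Unless $I_x$ contains an end of a line of $\theta$, the term $\theta'=\theta$
occurs and cancels the first term. This leaves at most $C(|T|+1)$ first terms,
and those $\theta'$ in which some line passes through $I_x$. For the latter we
claim
\begin{equation}\label{sum}
\sum_x\sum_g{\sum_{\theta'}}'w_{\theta'}\le C(|T|+1)\,w_\theta .
\end{equation}

Consider a passing bond whose ends have distances $d,d'$ from $I_x$. Its length
is at most $d+d'+6$. The chains that produce it have total weight at most
$C\lambda^{d+d'}(1+d)^{-2}(1+d')^{-2}$. Relative to its own weight this is at
most $C((1+d)^{-2}+(1+d')^{-2})$. For a free leg at distance $d$, the chains have
weight at most $C\lambda^d(1+d)^{-2}$, while $\bar m$ grows by at most
$2^{d+6}$. Let $r_x$ be the sum of $(1+d)^{-2}$ over all ends of $\theta$. Each
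site carries at most two ends, so $r_x\le C$ and $\sum_xr_x\le C(|T|+1)$.
Summing over the nonempty sets of passing lines gives a factor
$e^{Cr_x}-1\le C'r_x$. This proves (\ref{sum}).

Let $\Gamma=\max_{T\ne\emptyset}\|\psi_\theta\|/w_\theta$, and take
$T\ne\emptyset$. In $\psi_\theta$ there are $|T|$ specified excited sites, so by
Lemma 1(a) the left side of (\ref{hier}) has norm at least
$(J-C)|T|\,\|\psi_\theta\|$. On the right, a term with $T'\ne\emptyset$ is at
most $C\Gamma w_{\theta'}$. The same bound holds if $T'=\emptyset$ and $g$ has an
excited incoming site $z$, since we may insert $\sum_y\chi_{\{(z,y)\}}$. In the
remaining terms $g$ creates an excited site from an unexcited state, so
$c_g=O(\e)$. By (\ref{sum}), $(J-C)\Gamma\le C\Gamma+C\e$, which is
(\ref{tail}).

For $T=\emptyset$ the pairings of $\tau_x$ give the sum in (\ref{motion}). Every
other pairing has $c_g=O(\e)$ or an excited incoming site. Now (\ref{sum}) and
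(\ref{tail}) bound the rest.

(b) Use diagrams with $M+j$ free $V$-legs carrying $e_1$ and $j$ free $V^*$-legs
carrying $e_2^*$. A line joining two free legs gives zero. By the same theorem of
invariant theory, these diagrams span the highest weight vectors of spin
$M/2+j$. So each energy $E'$ in this sector is an eigenvalue of the corresponding
$\tilde H$.

For an eigenvector, let $\theta$ consist of a set $T$ of bonds and the positions
of all $j$ free $V^*$-legs, and put $w_\theta=w(T)$. The vectors $\psi_\theta$
cannot all vanish, because $\theta$ and the types of the sites can specify a
single diagram. Equations (\ref{hier}) and (\ref{sum}) hold as before, with $E'$
in place of $E$ and $|T|+j$ in place of $|T|+1$. There are now $|T|+j$ specified
excited sites. At a maximum of $\|\psi_\theta\|/w_\theta$ we obtain
$(J-C)(|T|+j)-(E'-E)\le C(|T|+j)$.
\end{proof}

We use (\ref{tail}) together with inclusion and exclusion. The indicator that no
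bond from a set $\mathcal A$ is present equals
$\sum_{T\subset\mathcal A}(-1)^{|T|}\chi_T$, and
$\sum_{T\subset\mathcal A}w(T)\le\exp\sum_{b\in\mathcal A}w(\{b\})$. For an
interval $K$ let $\Psi_K$ be $D$ applied to the part of $\Xi$ in which no bond
starts in, ends in or crosses $K$. Then
\begin{equation}\label{clean}
\|(1-P_K)\psi_{uv}\|\le C|K|\e^2\bar m(u,v),\qquad
\|a_{uv}\Psi_K-\psi_{uv}\|\le Ce^{|K|}\e^2\bar m(u,v),
\end{equation}
the second for $u,v\in K$.

Define $\nu(d)^2=\sum_um(u,u+d)^2$, and $\bar\nu(d)$ in the same way from
$\bar m$. Let $\Theta_{uv}$ project on holes at $u<v$ with only singlets between
them. The next lemma says that neighboring holes control all misalignment.

\begin{lemma}
There are $p$ and $d_0$, depending only on $\delta$, such that
$\nu_*=\max_{d\ge1}\nu(d)/d^p$ satisfies
\[
\bar\nu(d)\le C(d+2p)^p\nu_*\quad(d\ge0),\qquad
\nu_*^2\le C\sum_{0<v-u\le d_0}\|\Theta_{uv}\psi_{uv}\|^2 .
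\]
\end{lemma}

\begin{proof}
We have $\bar\nu(d)\le\sum_{j,j'}2^{-|j|-|j'|}\nu(|d+j-j'|)$ and
$(d+s)^p\le(d+2p)^pe^{s/2}$. This gives the first bound for every $p$, with $C$
independent of $p$.

For large $v-u$ take an interval $I$ of length $\ell$ starting at the midpoint.
By (\ref{motion}) and (\ref{stretch}), the part of $\psi_{uv}$ with only singlets
in $I$ has norm at most $C\ell^{-1/2}\bar m(u,v)$. In the rest, some $y\in I$ is
the end of a bond or carries a free leg. The first case contributes
$O(\ell\e^2\bar m(u,v))$. In the second case use
$(u\,v)=(u\,y)(y\,v)(u\,y)$ for the three free spins, and remove the condition
that the third leg be free with (\ref{tail}). This gives
\[
m(u,v)\le C\ell^{-1/2}\bar m(u,v)
+C\sum_{y\in I}\bigl(\bar m(u,y)+\bar m(y,v)\bigr).
\]
Taking the $\ell^2$ norm in $u$,
\[
\nu(d)\le C\nu_*\bigl(\ell^{-1/2}(d+2p)^p+\ell\,(d/2+\ell+2p+1)^p\bigr).
\]
Choose $\ell$ and then $p$ so that $C\ell^{-1/2}$ and $C\ell2^{-p}$ are at most
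$\frac14$. Then the maximum defining $\nu_*$ is attained at some $d\le d_0$.

For this $d$ apply (\ref{clean}) with $K=[u,u+d]$. In each unexcited
configuration, write the exchange of the outer two spins as a product of at most
$2d$ exchanges of neighboring holes. Applying (\ref{clean}) again gives the
second bound with an additional term $C\e^4\nu_*^2$, which can be absorbed.
\end{proof}

The two remaining lemmas bound the exchange energy
\[
\mathcal I=2\re\sum_x\la\psi_{x,x+1},X_x\psi_{x-1,x}\ra
\]
from below and from above.

\begin{lemma}
$\mathcal I\ge c\,\nu_*^2$.
\end{lemma}

\begin{proof}
For $z\in\mathbb Z$ and large $R$ put
\[
F_z(u,v)=\bigl(e^{-(|u-z|+|v-z|)/R}-e^{-R}\bigr)_+,\qquad
\phi_z=\bigoplus_i\sum_{u<v}F_z(u,v)\,\Theta^i_{uv}\psi_{uv},
\]
where $\Theta^i_{uv}$ is the part of $\Theta_{uv}$ with $M_{[1,u]}=i$. Let $K_0$
be the part of $\Lambda$ within distance $R^2+1$ of $z$, and take $K$ from
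Lemma 2. Put $b_z=\sum_{u,v\in K_0}\bar m(u,v)$. Lemma 4 gives
\begin{equation}\label{bz}
\sum_zb_z^2\le R^C\nu_*^2,\qquad\sum_z\|\phi_z\|^2\ge c\,\nu_*^2 ,
\end{equation}
with $c$ independent of $R$. Here and below, (\ref{clean}) lets us insert $P_K$
at a cost $C_R\e^2b_z$. On the range of $P_K$ the $\Theta^i_{uv}$ with different
$(u,v)$ are orthogonal.

The projector $\Theta^i_{uv}$ commutes with $h_x$ unless $I_x$ meets $[u,v]$.
Moreover $\Theta^i_{uv}\tau_x=\tau_x\Theta^i_{(uv)^x}$. From (\ref{h1}),
(\ref{motion}) and (\ref{clean}) we get
\[
(H-E)\phi_z=\bigoplus_i\sum_x\sum_{u<v}
\bigl(F_z(u,v)-F_z((uv)^x)\bigr)\tau_x\Theta^i_{uv}\psi_{uv}+O(C_R\e b_z).
\]
For each pair at most four $x$ contribute, and the difference is at most
$CR^{-1}(F_z(u,v)+e^{-R})$. Since $\|[H,P_K]\|\le C|K|$, it follows that
\[
q(P_K\phi_z)\le CR^{-1}\|\phi_z\|^2+(Ce^{-R}+C_R\e)\,b_z^2 .
\]
Apply Lemma 2 to each component of $P_K\phi_z$ and sum over $i$ and $z$. The
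number $f_R=\sum_zF_z(x-1,x)F_z(x,x+1)$ is positive and independent of $x$, so
\[
f_R\,\mathcal I\ge(c-C/R)\sum_z\|\phi_z\|^2-(Ce^{-R}+C_R\e)\sum_zb_z^2 .
\]
By (\ref{bz}) the claim follows on choosing $R$ large and then $\e$ small.
\end{proof}

\begin{lemma}
$\mathcal I\le C\e\,\nu_*^2$.
\end{lemma}

\begin{proof}
\emph{We first construct the reset.} Call an interval $I$ \emph{admissible} if
$S_I\le M_I/2$. Start from the partition of $\Lambda$ into single sites, and
measure which blocks are admissible. If some block is not, merge the leftmost
such block with its neighboring blocks, and repeat. The intervals tested in one
run are nested or disjoint, so these measurements commute.

On the subspace $S\le M/2$ the procedure ends with a partition $\alpha$ into
admissible blocks. The projectors $\Pi_\alpha$ on the final outcomes are
mutually orthogonal and sum to one. The blocks of $\alpha$ are completed from
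left to right without influencing each other. Hence
$\Pi_\alpha=\bigotimes_{I\in\alpha}\Pi_I$, with invariant projectors $\Pi_I$ that
commute with the types of the sites. These products are also mutually orthogonal
for the partitions of any subinterval, as one sees by running the procedure there.

Introduce a register of $M$ cells, each with Hilbert space
$V\oplus\bigoplus_I\mathcal H_I$, where $\mathcal H_I$ is a copy of the state
space of $I$. The blocks of $\alpha$ use $M_I$ cells each, in order. On the range
of $\Pi_I$ we act as follows.
\begin{itemize}
\item The part with $S_I=M_I/2$ is a multiplicity space tensored with the
symmetric subspace of $V^{\otimes M_I}$. Move the second factor into the cells
and replace it by the highest weight vector.
\item On the part with $S_I<M_I/2$, move the whole state into the summand
$\mathcal H_I$ of the first cell and put up spins in the other cells. Replace the
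block by a fixed unexcited state with $M_I$ holes.
\end{itemize}
Summing over $\alpha$ coherently defines an isometry $\mathcal V$. Indeed, two
different branches either have different labels $I$ in the register, or are
distinguished by the products of the $\Pi_I$ on the remaining intervals. By
construction $\mathcal V^\dagger G\mathcal V\le G$. Since $\Psi=D\Xi$ satisfies
$H\Psi=E\Psi$, the variational principle gives
\begin{equation}\label{var}
\sum_x\la\Psi,\Delta_x\Psi\ra\le0,\qquad
\Delta_x=h_x-\mathcal V^\dagger h_x\mathcal V .
\end{equation}

For an interval $K\supset I_x$, let $\Pi^K$ be the sum of the $\Pi_\alpha$ in
which $K$ is a union of blocks. On its range $\mathcal V$ factorizes into the
parts to the left of, on, and to the right of $K$. Let $Q_K$ project on
$S_K<M_K/2$. If $S_K=M_K/2$, every block in $K$ has $S_I=M_I/2$. The middle
factor then just moves the spin state of $K$ into the register, and leaves
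matrix elements of the invariant $h_x$ unchanged. If $S_K<M_K/2$, the state of
the cells of $K$ is orthogonal to all symmetric ones. Therefore
\begin{equation}\label{QQ}
\Pi^K\Delta_x\Pi^K=Q_K\Pi^K\Delta_x\Pi^KQ_K .
\end{equation}

\emph{We now expand $\la\Psi,\Delta_x\Psi\ra$.} Decompose both vectors into
partitions and diagrams. Let $K\supset I_x$ be the smallest interval which is a
union of blocks in both partitions and whose ends are crossed by no bond of
either diagram. Summing over everything outside $K$ and using (\ref{QQ}) gives
\begin{equation}\label{exp}
\la\Psi,\Delta_x\Psi\ra=\sum_K\sum_{\alpha,\omega,\alpha',\omega'}
\la Q_K\xi_{K\alpha\omega},\Delta_xQ_K\xi_{K\alpha'\omega'}\ra,\qquad
\xi_{K\alpha\omega}=\Pi^K_\alpha D\chi_{K\omega}\Xi .
\end{equation}
Here $\alpha$ is a partition of $K$, and $\Pi^K_\alpha$ is the corresponding part
of $\Pi^K$. The indicator $\chi_{K\omega}$ selects the diagrams that equal
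$\omega$ on $K$ and have no bond across its ends. The inner sum is restricted by
the minimality of $K$.

Let $T$ be the set of bonds of $\omega$ and $|\omega|$ their total length. In the
image of a diagram, an interval is admissible unless a bond crosses one of its
ends. Each merging step removes at most two block boundaries. In a nonzero term
at least one of them is therefore crossed by a bond, and no boundary is removed
twice. So at most $2|\omega|$ boundaries inside $K$ are missing from $\alpha$. By
minimality,
\begin{equation}\label{size}
|K|\le7+3(|\omega|+|\omega'|).
\end{equation}

On the free legs in $K$, the operator $Q_K$ is bounded by the sum of the pair
antisymmetrizers. Apply (\ref{tail}), with inclusion and exclusion for the bonds
across the two ends of $K$. This gives
\begin{equation}\label{xi}
\|Q_K\xi_{K\alpha\omega}\|\le\sum_{u<v\in K}\|D\chi_{K\omega}A_{uv}\Xi\|
\le C\e^2w(T)\,|K|^24^{|K|}\,\bar m(x,x),
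\end{equation}
where the factor $\e^2$ is absent if $T=\emptyset$. For given $|K|=n$, there are
at most $n\,4^n16^n$ choices of $K$, of the partitions and of the types. Also
$\sum_Tw(T)^{1/2}\le e^n$ for small $\lambda$, and by (\ref{size})
$(w(T)w(T'))^{1/2}\le\lambda^{(n-7)/6}$. The terms of (\ref{exp}) that contain a
bond thus sum to at most
\[
C\e^2\,\bar m(x,x)^2\sum_nC_0^n\lambda^{(n-7)/6},
\]
with an absolute constant $C_0$. We fix $\lambda$ so that the series converges.

In the terms without bonds, $K=I_x$ and all blocks in $K$ are single sites. They
sum to $\la\Pi^K\Psi_K,\Delta_x\Pi^K\Psi_K\ra$. Here the reset replaces the
sequence of hole spins by up spins, so the spin blind terms of (\ref{h2}) cancel
in $\Delta_x$. By (\ref{h2}), (\ref{QQ}) and (\ref{xi}) we are left with
\[
2\e\re\la\Pi^Ka_{x,x+1}\Psi_K,\,X_x\Pi^Ka_{x-1,x}\Psi_K\ra
+O(\e^2\bar m(x,x)^2).
\]
Expand $(1-\Pi^K)a_{uv}\Psi_K$ as above, now with one partition and one diagram.
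Every term lacks a block boundary at an end of $K$ and hence contains a bond. The
same series then bounds this vector by $C\e^2\bar m(x,x)$. With (\ref{clean}) we
arrive at
\[
\la\Psi,\Delta_x\Psi\ra=2\e\re\la\psi_{x,x+1},X_x\psi_{x-1,x}\ra
+O(\e^2\bar m(x,x)^2).
\]
Sum over $x$, and use (\ref{var}) and $\bar\nu(0)\le C\nu_*$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Lemma 3(b) excludes ground states with $S>M/2$ for all $L$. For $L\ge L_0(\delta)$
and small $\e$, Lemmas 5 and 6 force $\nu_*=0$. By (\ref{tail}) all vectors
$D\chi_TA_{uv}\Xi$ then vanish. The types and the complete set of bonds specify a
single diagram, on whose spin space $D$ is injective. So $A_{uv}\Xi=0$ for all
$u,v$. The free spins of $\Xi$ are totally symmetric, and its spin is $M/2$.

The finitely many cases with $L<L_0$ follow from the argument of
Ref.~\cite{STUR}. The unexcited ground states of $\sum_x\tau_x$ are products of a
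unique positive function $\varphi$ of the positions with an arbitrary spin
sequence. By (\ref{h2}), the order $\e$ acts on the sequence as a constant plus
the antisymmetrizers of the spins $i,i+1$, with coefficients
$2\la\varphi,X^{(i)}\varphi\ra>0$. It selects the symmetric multiplet. This
proves (i).

The lower bound in (ii) is Lemma 3(b). For the upper bound we return to the
untransformed Hamiltonian. An unexcited product state has zero hopping energy,
and $\|\sum_bH_b\|\le2L$. So in a ground state
\begin{equation}\label{G}
\la G\ra\le2\e L .
\end{equation}
In a ground state with $S^z=M/2$, some site is therefore a singlet with
probability at least $\delta/2$. Turn it into a triplet with $S^z=1$. As in
Lemma 1(a), this raises the energy by at most $J+C$, and the new state has
$S^z=M/2+1$. The lower bound on $E_j$ for $j\ge2$ then gives $E_1-E_0\le J+C$.
\end{proof}

The theorem has direct consequences for the quantities measured in
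Ref.~\cite{TW}. At inverse temperature $\beta$ the uniform susceptibility per
site satisfies
\[
\lim_{\beta\to\infty}\frac{\chi(0)}\beta=\frac{S(S+1)}{3L}
\ge\frac{(1-\rho)^2}{12}L ,
\]
so the zero temperature limit of $\chi(0)/\beta$ diverges with the system size.
The order is carried by the localized spins. Indeed $P_{\{x\}}S_x^zP_{\{x\}}=0$,
so (\ref{G}) and the Schwarz inequality give
$|\la\sum_xS^z_x\ra|\le L\sqrt{2t/J}$. Evaluating the square of the total
localized spin in a highest weight state and averaging over the multiplet, we
find for their structure factor
\[
S_{spin,f}(0)=\frac4L\Bigl\la\Bigl(\sum_xS^z_{x,f}\Bigr)^2\Bigr\ra
\ge\frac L3\Bigl(1-\rho-\sqrt{8t/J}\Bigr)_+^2 .
\]
Finally, in a field $-h\sum_x(S^z_x+S^z_{x,f})$ the magnetization per site is
exactly $(1-\rho)/2$ for $0<h<J-C_\delta t$, and larger for $h>J+C_\delta t$.
The gap behind this plateau was observed numerically in Ref.~\cite{PK}.
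Particle--hole symmetry extends the theorem to $1<\rho<2$, with $S=|L-N|/2$.

In summary, the strong coupling ferromagnet of the one dimensional KLM exists at
finite $J/t$ for every partial filling other than $\rho=1$, with a threshold
independent of the length of the chain. We have not determined the phase
boundary. The constant $J_\delta$ obtained here is not explicit, and we have not
shown that it stays bounded as $\delta\to0$, although numerical work suggests
that $J\approx3.5\,t$ suffices at all fillings \cite{McC}. The proof uses open
boundary conditions, and it does not decide whether the ground state multiplet
is unique.

\end{document}
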